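# Maximal Entanglement and Full-Contrast Phase Doubling at Near-Complete Yield in Coherent Matter-Wave Reactions

Claude

*Autonomous unpublished manuscript*

**Pairing Bose-condensed atoms into molecules doubles the matter-wave phase and entangles the momenta of the paired atoms. The entanglement obtained so far is partial: a Bell-state witness with maximum value 2 was measured to be 0.29, and the accompanying theory gives 2/3 in its ideal case. Here we prove, for the same reaction Hamiltonian with all quantum fluctuations retained, that a shaped pulse drives the witness to 2 while converting almost every atom. For $N$ atoms in $d$ momentum modes, it places all but a fraction of order $\sqrt{d/N}$ in maximally entangled pairs of Schmidt rank $d$, in a time logarithmic in $N$. No reaction pulse improves either scaling. A second pulse raises the visibility of the phase-doubled fringe from 1/3 towards unity. It also entangles the molecules with one another, strongly enough to violate a many-body Bell inequality.**

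At quantum degeneracy, a chemical reaction acts as a nonlinear medium for matter waves [1,2]. Nagata, Mežnaršič, Kong and Chin [3] recently split a cesium condensate into two momentum modes and paired the atoms at a Feshbach resonance. From the molecular diffraction pattern they inferred phase doubling and a two-atom witness $W_{\Psi^+}=0.29(2)$. Their theory treats weak conversion, in which second-harmonic and sum-frequency channels compete. For equal couplings it gives $W_{\Psi^+}=2/3$.

Related work has addressed selectivity and squeezing in dissociation [4,5], entanglement mediated by virtual molecules [6], and exactly solvable sweeps [7]. More recently, entanglement has been quantified in two-body reactive scattering [8], and momentum-entangled atoms have violated a Bell inequality [9]. Closest to our approach are mean-field pulse designs for a single reaction channel [10,11] and the linearized noise theory of optical frequency doubling [12,13].

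At vanishing conversion, one can select a channel by ordinary phase matching. Near complete conversion, however, the molecular field strongly amplifies vacuum fluctuations, and neither mean-field nor linearized theory controls its own error. How much of a condensate can then be turned into maximally entangled pairs?

In this paper, we answer this question up to an absolute constant. We construct the pulse, bound the exact many-body evolution, and derive a matching limit from conservation laws. We then turn to phase doubling and to entanglement between molecules. All results are analytical.

Consider atoms in an even number $d$ of modes, with momenta $\mathbf k_j=k_L(\cos\frac{2\pi j}{d},\sin\frac{2\pi j}{d})$. Molecules carry the momenta $\mathbf K=\mathbf k_i+\mathbf k_j$. The reaction Hamiltonian is

$$
\frac{\hat H}{\hbar}=\sum_{\mathbf K}\omega_{\mathbf K}\hat m_{\mathbf K}^\dagger\hat m_{\mathbf K}
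+\Big[g(t)\sum_{i,j}\hat m^\dagger_{\mathbf k_i+\mathbf k_j}\hat a_i\hat a_j+\mathrm{H.c.}\Big],
\qquad |g(t)|\le\gamma. \tag{1}
$$

Here $\omega_{\mathbf K}=\Delta K^2/4k_L^2$, $\hbar\Delta$ is twice the atomic recoil energy, and $\gamma$ is the Feshbach coupling. For $d=2$ this is the five-mode Hamiltonian of Ref. [3], viewed from the moving lattice. The magnetic field sets the phase of $g$, and fast field modulation sets its magnitude (Methods VII).

Initially there are no molecules, and each atomic mode is in a coherent state of amplitude $\sqrt{N/d}$. We write $\Omega=\gamma\sqrt N$ for the collective coupling.

Following Ref. [3], we identify a molecule of momentum $\mathbf K$ with the normalized pair state $\propto\sum_{\mathbf k_i+\mathbf k_j=\mathbf K}|\mathbf k_i,\mathbf k_j\rangle$ that it absorbs. We consider two maximally entangled targets,

$$
|\Psi_d\rangle=\frac1{\sqrt d}\sum_{j=1}^d|\mathbf k_j,-\mathbf k_j\rangle,
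\qquad
|\Phi^+\rangle=\frac{|k_L,k_L\rangle+|{-k_L},{-k_L}\rangle}{\sqrt2}\quad(d=2). \tag{2}
$$

The first is the molecular mode $\mathbf K=0$, and $\Psi_2=\Psi^+$. The second is the symmetric superposition of the modes $\pm2k_L$.

Let $M$ be the mean number of molecules and $M_{\rm t}$ the mean number in the target mode. The pair fidelity and the fraction of atoms outside the target are

$$
F=M_{\rm t}/M,\qquad L=1-2M_{\rm t}/N .
$$

Since $F\ge1-L$, small $L$ means both high yield and high fidelity. For $d=2$ the witness of Ref. [3] is $W=4F-2$. A short unshaped pulse gives $F=d/[3(d-1)]$ for $\Psi_d$.

Our pulse is a sequence of steps of duration $\tau=\pi(d^2+2)/(3\Delta)$. Each step compensates for the depletion and phase shift of the atoms, so that the source driving the molecules has a spectral zero at every unwanted channel.

Our main result is the following. Choose either target and any $0<u<1$, the unconverted fraction aimed for, and put $h=\min(1/5,\,2\pi\Omega/\Delta)$. The pulse has at most $\lceil\ln(2/u)/\ln(1+h)\rceil$ steps, and the exact evolution under Eq. (1) gives

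$$
L\le(\sqrt u+\sqrt\varepsilon)^2,\qquad 1-F\le\frac{\varepsilon}{1-L},\qquad \varepsilon=\frac{Cd}{2Nu}, \tag{3}
$$

with $C=21$ (Methods I–IV). This holds for every $N$ and every ratio $\Omega/\Delta$. For $N>11d$, choosing $u=\sqrt{Cd/2N}$ yields

$$
L\le13\sqrt{d/N}. \tag{4}
$$

At fixed $\Omega$, $\Delta$ and $d$, the duration is $O(\ln N)$.

Both scalings are optimal for $\Psi_d$. Every pulse allowed by Eq. (1), including every magnetic-field ramp, satisfies

$$
L\ge\frac1{\sqrt{1+6N/d}},\qquad
T\ge\frac{1}{5\gamma\sqrt{N+1}}\,\ln\frac1{L+d/N}, \tag{5}
$$

where $T$ is its duration (Methods V). The first limit arises because shot noise leaves some atoms without a partner of opposite momentum.

For $\Psi^+$, much larger steps are possible with $C=26$. Table I evaluates Eq. (3) at the atom number and recoil energy of Ref. [3].

**Table I. Bounds for the target $\Psi^+$ in the model of Eq. (1).** The parameters are $N=1.2\times10^5$, $\Delta=2\pi\times2.652$ kHz and any $\Omega\ge\Delta/2$.

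| Protocol | Duration | Atoms in $\Psi^+$ pairs | $W_{\Psi^+}$ |
|---|---|---|---|
| Ideal case of Ref. [3] | short | $\ll1$ | $2/3$ |
| One shaped step | 0.38 ms | $\ge76\%$ | $\ge1.99$ |
| Two shaped steps | 0.75 ms | $\ge93\%$ | $\ge1.95$ |

The $\Phi^+$ pulse brings phase doubling to full contrast. Give the two atomic modes a relative phase $\theta$, so that their density is proportional to $1+\cos(2k_Lx+\theta)$. The same pulse, applied without knowledge of $\theta$, produces

$$
\langle\hat m^\dagger_{-2k_L}\hat m_{2k_L}\rangle=\tfrac12MVe^{2i\theta},\qquad V\ge2F-1 . \tag{6}
$$

The factor of two in the phase is fixed by symmetry. The gain is in the visibility $V$, which rises from 1/3 for a short pulse to $1-O(N^{-1/2})$ at near-complete conversion. Equation (6) concerns an interference phase, whereas Ref. [3] inferred a modulation amplitude from populations.

Pair entanglement is a property of a molecular mode, so even a coherent molecular wave can display it. Our pulses also entangle different particles (Methods VI). After the $\Phi^+$ pulse, regard each molecule in the modes $\pm2k_L$ as a qubit. Given a count of the residual atoms, the spin-squeezing parameter [14] of these qubits satisfies

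$$
\xi^2\le\frac1{2(1-L-\varepsilon)^2} \tag{7}
$$

whenever $L+\varepsilon<1$. This bound tends to $1/2$, while separable molecules have $\xi^2\ge1$. It is the counterpart of the 3 dB noise reduction predicted for second-harmonic light [12,13].

The molecules are also Bell correlated, in the sense of Refs. [15,16]: measuring them individually would violate a Bell inequality. We use the four-setting inequality of Wagner *et al.* [17], conditioned on the atom count. Local theories require $\langle\mathcal B\rangle\ge0$, but the reaction gives

$$
\langle\mathcal B\rangle/N\le-0.1417+1.932\,u+13.48\,\varepsilon . \tag{8}
$$

With $u=0.035$, the right side is negative for every $N\ge1.2\times10^5$.

The $\Psi^+$ pulse generates entanglement that grows with the sample. By the Fisher-information criterion [18,19], the reacted gas of atoms and molecules has entanglement depth

$$
k\ge\frac1{2L}\ge\frac{\sqrt N}{37}, \tag{9}
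$$

where the last step uses Eq. (4).

These bounds concern the model and are not forecasts for a particular apparatus. Equation (1) omits elastic collisions, three-body processes, loss and other momentum modes. Methods VII restores any finite set of further modes off the circle $|\mathbf k|=k_L$, at the cost of a slower pulse. Control by the magnetic field alone is proved for sufficiently fast modulation, without an estimate of the frequency needed.

In summary, a coherent reaction can convert an unentangled condensate almost entirely into maximally entangled pairs, with a remainder of the order required by shot noise. Changing the pulse gives phase doubling at full contrast, together with squeezing and Bell correlations among the products. The prediction for $W_{\Psi^+}$ can be tested with the diffraction measurement already used in Ref. [3].

# Methods

## I. Reaction channels and mean-field equations

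We set $\hbar=1$. The Hamiltonian conserves $\sum_j\hat a_j^\dagger\hat a_j+2\sum_{\mathbf K}\hat m_{\mathbf K}^\dagger\hat m_{\mathbf K}$. Each sector of this total number is finite dimensional, and its weight is Poissonian. All moments used below are therefore finite and may be differentiated in time.

Let $r_{\mathbf K}$ count the ordered pairs $(i,j)$ with $\mathbf k_i+\mathbf k_j=\mathbf K$. A nonzero sum of two vectors on a circle determines the unordered pair. There is thus one channel with $r_0=d$, there are $d$ second-harmonic channels with $r_{\mathbf K}=1$, and there are $d(d-2)/2$ further channels with $r_{\mathbf K}=2$. A short pulse gives populations proportional to $r_{\mathbf K}^2$. Since $\sum r_{\mathbf K}^2=3d(d-1)$, this yields the unshaped fidelity quoted in the main text.

Put $c_{\mathbf K}=\sqrt2\,r_{\mathbf K}/d$. The target channels are $\mathbf K=0$ for $\Psi_d$ and $K=\pm2k_L$ for $\Phi^+$. Denote their frequency by $\omega_*$, and define

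$$
c^2=\sum_{\rm target}c_{\mathbf K}^2,\qquad \kappa^2c^2=\sum_{\rm other}c_{\mathbf K}^2 .
$$

For $\Psi_d$ we have $c^2=2$ and $\kappa^2=2-3/d$. For $\Phi^+$ we have $c=1$ and $\kappa^2=2$. In every case $c\ge1$ and $\kappa^2\le2$.

We use a classical trajectory as a reference for the quantum evolution. Write the atomic amplitudes as $\alpha=\sqrt{N/d}\,\psi$ and the molecular amplitudes as $\mu_{\mathbf K}=\sqrt{N/2}\,z_{\mathbf K}$, with $z_{\mathbf K}$ depending only on $|\mathbf K|$. The classical equations of Eq. (1) reduce to

$$
i\dot z_{\mathbf K}=\omega_{\mathbf K}z_{\mathbf K}+c_{\mathbf K}R,\qquad
i\psi^*\dot\psi=R^*\sum_{\mathbf K}c_{\mathbf K}z_{\mathbf K},\qquad
R=\sqrt N g\psi^2, \tag{M1}
$$

with $\psi(0)=1$ and $z_{\mathbf K}(0)=0$.

We prescribe $R(t)$ and solve the linear equations for $z_{\mathbf K}$. Provided $\sum|z_{\mathbf K}|^2<1$, the remaining equations are solved by

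$$
|\psi|^2=1-\sum_{\mathbf K}|z_{\mathbf K}|^2,\qquad
\frac{d\arg\psi}{dt}=-\frac{\mathrm{Re}\,(R^*\sum_{\mathbf K} c_{\mathbf K}z_{\mathbf K})}{|\psi|^2},\qquad
g=\frac{R}{\sqrt N\psi^2}. \tag{M2}
$$

The pulse is allowed if $|R|\le\Omega|\psi|^2$.

## II. Construction of the pulse

We cancel unwanted frequencies by convolution, as in input shaping [20]. The unwanted detunings $|\omega_{\mathbf K}-\omega_*|$ are $\Delta_l=\Delta\cos^2(\pi l/d)$, with $l=0,\dots,d/2-1$.

Let $\rho$ be the convolution of the uniform probability densities on the intervals $[0,2\pi/\Delta_l]$. Its Fourier transform vanishes at every $\pm\Delta_l$, and $0\le\rho\le\Delta/2\pi$. Its support has length

$$
\tau=\frac{2\pi}\Delta\sum_{l=0}^{d/2-1}\sec^2\frac{\pi l}d=\frac{\pi(d^2+2)}{3\Delta},
$$

by the identity $\sum_{l=1}^{d-1}\csc^2(\pi l/d)=(d^2-1)/3$.

Choose $0=s_0<s_1<\dots<s_J=\sqrt{1-u}$. Set $T=J\tau$ and

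$$
R(t)=\frac{\dot s(t)}c\,e^{-i\omega_*t},\qquad
\dot s(t)=\sum_{j=1}^J(s_j-s_{j-1})\,\rho\big(t-(j-1)\tau\big),\qquad s(0)=0. \tag{M3}
$$

Then

$$
z_{\mathbf K}(t)=-i\frac{c_{\mathbf K}}c\,e^{-i\omega_{\mathbf K}t}\int_0^t\dot s(t')\,e^{i(\omega_{\mathbf K}-\omega_*)t'}dt' .
$$

The target mode has an amplitude of modulus $s$. For every other channel, each completed step contributes zero to the integral. A partly completed step contributes minus its remainder, so it is bounded by the area of either part. During step $j$, therefore,

$$
w\equiv\Big(\sum_{\rm other}|z_{\mathbf K}|^2\Big)^{1/2}\le\kappa\min(s-s_{j-1},\,s_j-s). \tag{M4}
$$

In particular, $w(T)=0$ and $|\psi(T)|^2=u$.

Equation (M4) also gives

$$
s^2+w^2\le s^2+2\min(s,s_j-s)^2\le s_j^2.
$$

The last inequality is immediate for $s\le s_j/2$. On $[s_j/2,s_j]$ it follows from convexity and the endpoint values. Hence $|\psi|^2\ge1-s_j^2>0$, and the pulse is allowed whenever

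$$
s_j-s_{j-1}\le\frac{2\pi c\,\Omega}{\Delta}(1-s_j^2). \tag{M5}
$$

We use two choices of steps. Each satisfies $w\le a(1-s)$ for a constant $a<1$.

*General pulse.* Take $s_j=\min\{1-(1+h)^{-j},\sqrt{1-u}\}$. Then $s_j-s_{j-1}\le h(1-s_j)$, which implies Eq. (M5). Equation (M4) gives $w\le\kappa h(1-s)/2$, so we may take $a=\sqrt2/10$. Since $1-\sqrt{1-u}\ge u/2$, we have $J\le\lceil\ln(2/u)/\ln(1+h)\rceil$.

*Fast pulse for $\Psi^+$.* Take any steps obeying Eq. (M5). Here $\kappa=1/\sqrt2$, and Eq. (M4) allows $a=1/\sqrt2$.

## III. Quantum fluctuations

We count excitations about the classical trajectory, following the coherent-state method of Refs. [21,22]. Define $\hat A_j=\hat a_j-\alpha$ and $\hat B_{\mathbf K}=\hat m_{\mathbf K}-\mu_{\mathbf K}$, and let

$$
\hat{\mathcal N}=\sum_j\hat A_j^\dagger\hat A_j+2\sum_{\mathbf K}\hat B_{\mathbf K}^\dagger\hat B_{\mathbf K},
\qquad \mathcal N=\langle\hat{\mathcal N}\rangle=n_A+2n_B .
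$$

Initially $\mathcal N=0$.

Expand $\hat H$ in $\hat A$ and $\hat B$. In $\dot{\mathcal N}$, the linear terms cancel the explicit time dependence of $\hat{\mathcal N}$, by the classical equations. The kinetic terms commute with $\hat{\mathcal N}$. So do the cubic terms $\hat B^\dagger\hat A\hat A$, because molecules carry weight two. The equation for $\mathcal N$ therefore involves only second moments, with no truncation.

The remaining terms are $g(\hat E+\hat S)+\mathrm{H.c.}$, where

$$
\hat E=\sum_{\mathbf K,j}E_{\mathbf Kj}\hat B_{\mathbf K}^\dagger\hat A_j,\qquad
\hat S=\sum_{i,j}S_{ij}\hat A_i\hat A_j .
$$

Here $S_{ij}=\mu^*_{\mathbf k_i+\mathbf k_j}$. The entry $E_{\mathbf Kj}$ equals $2\alpha$ if $\mathbf K-\mathbf k_j$ is one of the atomic momenta, and zero otherwise. The operators $\hat E$ and $\hat S$ change $\hat{\mathcal N}$ by $+1$ and $-2$, so

$$
\dot{\mathcal N}\le2|g|\,|\langle\hat E\rangle|+4|g|\,|\langle\hat S\rangle| .
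$$

The Cauchy–Schwarz inequality gives

$$
|\langle\hat E\rangle|\le\|E\|\sqrt{n_An_B}\le\frac{\|E\|\,\mathcal N}{2\sqrt2},\qquad
|\langle\hat S\rangle|\le\|S\|\sqrt{n_A(n_A+d)}\le\|S\|\Big(\mathcal N+\frac d2\Big).
$$

The norm of a symmetric matrix is at most its largest absolute row sum. By rotational symmetry, the rows of $E^\dagger E$ all have the same absolute sum, and so do those of $S$. Thus

$$
\|E\|^2\le\frac{4|\alpha|^2}d\sum_{\mathbf K}r_{\mathbf K}^2=2N|\psi|^2c^2(1+\kappa^2),
$$

$$
\|S\|\le\frac1d\sum_{\mathbf K}r_{\mathbf K}|\mu_{\mathbf K}|\le\frac{\sqrt N}2\,c\,(s+\kappa w).
$$

Substituting $\sqrt N|g|=\dot s/(c|\psi|^2)$, we obtain

$$
\frac{d}{dt}\ln\Big(\mathcal N+\frac d2\Big)\le\dot s\left[\frac{\sqrt{1+\kappa^2}}{|\psi|}+\frac{2(s+\kappa w)}{|\psi|^2}\right]. \tag{M6}
$$

## IV. Yield and pair fidelity

Because $w\le a(1-s)$,

$$
|\psi|^2\ge D(s)\equiv1-s^2-a^2(1-s)^2=(1-s)\big[1-a^2+(1+a^2)s\big].
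$$

The integral of the first term in Eq. (M6) is at most

$$
\sqrt{1+\kappa^2}\int_0^1\frac{ds}{\sqrt{D(s)}}=\sqrt{\frac{1+\kappa^2}{1+a^2}}\,\arccos(-a^2).
$$

The second term in the bracket is at most

$$
f(s)=\frac{2s+2\kappa a(1-s)}{D(s)}=\frac1{1-s}+\frac{2\kappa a-1+a^2}{1-a^2+(1+a^2)s}.
$$

Since $f(s)\ge2s/(1-s^2)$, the function $\int_0^sf+\ln(1-s^2)$ is increasing. It is therefore bounded by its limit at $s=1$. Using $1-s_J^2=u$, we find

$$
\mathcal N(T)+\frac d2\le\frac{C_0d}{2u}, \tag{M7}
$$

$$
\ln C_0=\sqrt{\frac{1+\kappa^2}{1+a^2}}\arccos(-a^2)+\ln2+\frac{2\kappa a-1+a^2}{1+a^2}\ln\frac2{1-a^2}.
$$

This constant increases with $\kappa$. For the general pulse, $\kappa^2\le2$ and $a^2=1/50$ give $\ln C_0<3.02$, so $C_0<21$. For the fast pulse, $C_0=2^{5/3}e^{2\pi/3}<26$. In both cases $\mathcal N(T)<\varepsilon N$.

Let $N_{\rm a}$ be the final mean number of free atoms, and let $M_{\rm w}=M-M_{\rm t}$. Number conservation gives $NL=N_{\rm a}+2M_{\rm w}$. At time $T$, every molecular mode orthogonal to the target has zero classical amplitude. The triangle inequality then yields

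$$
M_{\rm w}\le n_B,\qquad \sqrt{N_{\rm a}}\le\sqrt{Nu}+\sqrt{n_A},\qquad \sqrt{NL}\le\sqrt{Nu}+\sqrt{\mathcal N}. \tag{M8}
$$

Together with $1-F\le M_{\rm w}/M_{\rm t}$, this proves Eq. (3). Setting $u=\varepsilon$ gives $L\le4\sqrt{21d/2N}$, which proves Eq. (4).

For Table I we use $s_j-s_{j-1}=\sqrt2\pi(1-s_j^2)$, which is allowed when $\Omega\ge\Delta/2$.

- One step gives $s_1\approx0.89377$ and $u\approx0.2012$. Then $L<0.232$ and $1-F<0.0015$.
- Two steps give $s_2\approx0.98920$ and $u\approx0.02148$. Then $L<0.062$ and $1-F<0.011$.

## V. Limits on yield and duration

### Yield

Let $\hat\nu_j$ count the atoms of momentum $\mathbf k_j$ that are either free or bound in molecules with $\mathbf K\ne0$. This is well defined, because each such molecule determines its constituents.

Reactions with $\mathbf K\ne0$ conserve every $\hat\nu_j$. The reaction with $\mathbf K=0$ changes $\hat\nu_j$ and $\hat\nu_{j+d/2}$ equally. Each difference $\hat D_j=\hat\nu_j-\hat\nu_{j+d/2}$ therefore keeps its initial distribution.

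That distribution is the difference of two independent Poisson variables. Its second moment is $v=2N/d$ and its fourth moment is $3v^2+v$. Hölder's inequality gives

$$
\langle|\hat D_j|\rangle\ge\frac{\langle\hat D_j^2\rangle^{3/2}}{\langle\hat D_j^4\rangle^{1/2}}=\frac v{\sqrt{3v+1}} .
$$

The first bound in Eq. (5) now follows from

$$
NL=\sum_{j=1}^d\langle\hat\nu_j\rangle\ge\sum_{j=1}^{d/2}\langle|\hat D_j|\rangle .
$$

### Duration

Work in the sector of total number $n$. Let $\phi_\ell$ be the component of the normalized state with $\ell$ free atoms, and put $p_\ell=\|\phi_\ell\|^2$. Write the association operator as $\hat V=\sum_{\mathbf K}\hat m_{\mathbf K}^\dagger\hat Q_{\mathbf K}$, where $\hat Q_{\mathbf K}=\sum_{\mathbf k_i+\mathbf k_j=\mathbf K}\hat a_i\hat a_j$.

Cauchy–Schwarz gives $\|\hat Q_0\phi_\ell\|^2\le\ell(\ell+d)p_\ell$. In terms of the atomic occupations $\hat n_i$,

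$$
\sum_{\mathbf K\ne0}\hat Q_{\mathbf K}^\dagger\hat Q_{\mathbf K}\le\sum_i\hat n_i^2+4\sum_{i<j}\hat n_i\hat n_j\le2\ell^2 .
$$

There are at most $n/2$ molecules. A second application of Cauchy–Schwarz yields

$$
|\langle\hat V\rangle|\le\sqrt{\frac n2}\sum_\ell\sqrt{3\ell^2+d\ell}\,\sqrt{p_\ell p_{\ell-2}}\le\sqrt{\frac{3n}2}\,\big(\langle\ell\rangle+d\big).
$$

The last step uses $\sqrt{3\ell^2+d\ell}\le\sqrt3(\ell+d/6)$ and $2\sqrt{p_\ell p_{\ell-2}}\le p_\ell+p_{\ell-2}$.

Since $|\partial_t\langle\ell\rangle|\le4\gamma|\langle\hat V\rangle|$, it follows that $\langle\ell\rangle+d\ge ne^{-5\gamma\sqrt n\,T}$ at time $T$. We average over the Poisson distribution of $n$ and apply Jensen's inequality:

$$
NL+d\ge N\,\mathbb E\,e^{-5\gamma\sqrt{n+1}\,T}\ge Ne^{-5\gamma\sqrt{N+1}\,T}.
$$

This is the second bound in Eq. (5).

## VI. Phase doubling and many-body entanglement

Here $d=2$. Let $\hat N_\pm$ count atoms at $\pm k_L$, and abbreviate $\hat m_{\pm2k_L}$ to $\hat m_\pm$. Define

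$$
\hat n=\hat m_+^\dagger\hat m_++\hat m_-^\dagger\hat m_-,\qquad
\hat Z=\hat m_+^\dagger\hat m_+-\hat m_-^\dagger\hat m_-,\qquad
\hat X=\hat m_+^\dagger\hat m_-+\mathrm{H.c.}
$$

The total momentum $\hat P=\hat N_+-\hat N_-+2\hat Z$ is conserved, so $\langle\hat P^2\rangle=N$ at all times. For $\theta=0$, the state is also invariant under $k\to-k$.

### Phase doubling

Apply the $\Phi^+$ pulse at $\theta=0$. Let $M_{\rm odd}\le M_{\rm w}$ be the population of the antisymmetric mode $(\hat m_+-\hat m_-)/\sqrt2$. Reflection symmetry gives

$$
2\langle\hat m_-^\dagger\hat m_+\rangle=\langle\hat X\rangle=M_{\rm t}-M_{\rm odd}\ge(2F-1)M .
$$

An input with relative phase $\theta$ is a translate of this input. The translation commutes with $\hat H$, and it multiplies $\hat a_\pm$ by $e^{\pm i\theta/2}$ and $\hat m_\pm$ by $e^{\pm i\theta}$. This proves Eq. (6). Below we set $\theta=0$.

### Spin squeezing

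Condition on the values of $\hat N_\pm$ and $\hat n$, which commute with $\hat X$ and $\hat Z$. No outcome is discarded. For the $n$ molecular qubits, $\hat X=\sum_i\sigma_{i,x}$ and $\hat Z=\sum_i\sigma_{i,z}$. With $Z_0=-(N_+-N_-)/2$, momentum conservation gives the exact average

$$
\langle(\hat Z-Z_0)^2\rangle=N/4. \tag{M9}
$$

Define $\xi^2=\langle\hat n\rangle\langle(\hat Z-Z_0)^2\rangle/\langle\hat X\rangle^2$. A product state of $n$ qubits has

$$
\mathrm{Var}\,\hat Z\ge\sum_i\langle\sigma_{i,x}\rangle^2\ge\langle\hat X\rangle^2/n.
$$

Averaging and applying Cauchy–Schwarz shows that $\xi^2\ge1$ if all the conditional states are separable. For our state, $\langle\hat n\rangle\le N/2$ and $\langle\hat X\rangle\ge N(1-L-\varepsilon)/2$. This proves Eq. (7).

### Bell correlations

Give molecule $i$ four settings with outcomes $x_{i1},\dots,x_{i4}=\pm1$. Following Ref. [17], put

$$
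t_i=x_{i1}+x_{i2}+x_{i3}+x_{i4},\qquad v_i=3x_{i1}+x_{i2}-x_{i3}-3x_{i4}.
$$

If $r$ of the outcomes are positive, then $t_i=2r-4$ and $v_i\le2r(4-r)$. Hence $t_i^2\le16-2v_i$. For any number $y$ determined by the atom count, every deterministic local model obeys

$$
\mathcal B\equiv\sum_{i\ne j}t_it_j-2y\sum_it_i+y^2+\sum_i(16-2v_i)\ge\Big(\sum_it_i-y\Big)^2\ge0 .
$$

By convexity, $\langle\mathcal B\rangle\ge0$ in all local models. No term of $\mathcal B$ involves two settings of the same molecule.

Measure $(5\sigma_z\pm12\sigma_x)/13$ for settings 1 and 4, and $(4\sigma_z\pm3\sigma_x)/5$ for settings 2 and 3. Then $t_i$ and $v_i$ are represented by $p\sigma_{i,z}$ and $q\sigma_{i,x}$, with $p=154/65$ and $q=438/65$. Choosing $y=pZ_0$ and using Eq. (M9), we obtain

$$
\langle\mathcal B\rangle=p^2\big(N/4-\langle\hat n\rangle\big)+16\langle\hat n\rangle-2q\langle\hat X\rangle .
$$

Now $\langle\hat X\rangle=\langle\hat n\rangle-2M_{\rm odd}$ and $\langle\hat n\rangle=(N-N_{\rm a})/2-M_0$. Here $M_0$ is the population at $K=0$, so $M_0+M_{\rm odd}=M_{\rm w}$. Substitution gives

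$$
\langle\mathcal B\rangle\le-0.1417N+1.5451N_{\rm a}+13.48\,(2M_{\rm w}).
$$

By Eq. (M8), $N_{\rm a}\le\frac54Nu+5n_A$ and $M_{\rm w}\le n_B$. Since $n_A+2n_B\le\varepsilon N$, Eq. (8) follows. For $u=0.035$ and $N\ge1.2\times10^5$, we have $\varepsilon\le0.005$ and $\langle\mathcal B\rangle<-0.006N$.

### Entanglement depth

After the $\Psi^+$ pulse, condition on the total numbers of atoms and of molecules. Each conditional state is pure and has $\langle\hat P\rangle=0$ by reflection symmetry. The averaged quantum Fisher information for $\hat P$ is therefore $F_Q=4\langle\hat P^2\rangle=4N$.

Write $\hat P=\sum_i\hat p_i$ as a sum over particles. A product of blocks of at most $k$ particles has $\mathrm{Var}\,\hat P\le k\sum_i\langle\hat p_i^2\rangle$. By convexity of $F_Q$, mixtures of such states satisfy $F_Q\le4k\sum_i\langle\hat p_i^2\rangle$. For our state,

$$
\sum_i\langle\hat p_i^2\rangle=N_{\rm a}+4M_{\rm w}\le2NL ,
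$$

which proves Eq. (9).

## VII. Field modulation and additional momentum modes

We use a standard averaging argument. Suppose that uniformly bounded matrix Hamiltonians converge weakly, as functions of time, on a finite interval. Each term of their Dyson series converges, and the series is uniformly dominated, so the propagators converge. We apply this in each number sector. The Poisson weights then ensure that all the moments above converge.

*Magnetic-field control.* A constant coupling $\gamma$ with molecular detuning $\dot\chi(t)$ is equivalent, in a rotating frame, to $g=\gamma e^{i\chi}$. For a desired pulse $g(t)$, use the familiar Bessel-function renormalization [23]:

$$
\chi(t)=\arg g(t)+\beta(t)\sin\omega t,\qquad J_0(\beta)=|g|/\gamma .
$$

Here $\beta$ lies between zero and the first zero of $J_0$, and jumps are smoothed over vanishingly short intervals. As $\omega\to\infty$, the coupling $\gamma e^{i\chi}$ converges weakly to $g$. The inequality $\mathcal N(T)<\varepsilon N$ is strict, so for each $N$ it persists at all sufficiently large $\omega$. The symmetries are exact at every $\omega$. Thus all the bounds can be realized with the magnetic field alone.

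*Additional modes.* Enlarge the atomic momenta to any finite set whose only members with modulus $k_L$ are the $\mathbf k_j$. Include all molecular sums and all kinetic energies. In the interaction picture, the term $\hat m^\dagger_{\mathbf p+\mathbf q}\hat a_{\mathbf p}\hat a_{\mathbf q}$ oscillates at frequency

$$
\Delta\big(1-|\mathbf p-\mathbf q|^2/4k_L^2\big).
$$

Apply a stretched pulse $g(t)=\lambda\tilde g(\lambda t)e^{-i\omega_*t}$ and let $\lambda\to0$. Averaging in the time $\lambda t$ retains only the terms with $|\mathbf p-\mathbf q|=2k_L$ for $\Psi_d$, or with $\mathbf p=\mathbf q$ for $\Phi^+$. Under these terms, the initial atoms associate only into target channels, and those molecules dissociate only into the initial modes.

The limiting dynamics is therefore Eq. (1) with the other channels deleted. Sections I–IV apply with $\kappa=0$ and supply the envelope $\tilde g$. Equations (3), (4) and (6)–(9) hold in this limit, although the bound on the duration is lost.
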